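\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mtx}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}

\begin{document}

\title{Symmetrized Principal Minors via a Schur Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang and Oeding's classification of the complex matrices whose principal minors depend only on their order. If the cycle-sums of order two vanish, a shortest cycle shows that the matrix is, up to reordering and adding a scalar, triangular or a single weighted cycle. Every other case reduces to this one by a Schur complement. The symmetric, skew-symmetric and Toeplitz families come from the triangular matrices, and the exceptional $4\times4$ matrix comes from the $3$-cycle. We also recover the ideals of relations among the minors, without computer calculation.
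\end{abstract}
\maketitle

\section{Introduction}
Which lists of numbers occur as the principal minors of a matrix? This is the Principal Minor Assignment Problem. Griffin and Tsatsomeros \cite{GT} approached it algorithmically, using Schur complements. Equations for the possible lists were found in \cite{HS,Oeding} for symmetric matrices and in \cite{LS} for $4\times4$ matrices; see \cite{AV} for more recent work on general matrices.

A matrix has \emph{symmetrized principal minors} if, for each $k$, its principal minors of order $k$ share one value $d_k$. Its cycle-sums of order $k$ then share one value $c_k$. Huang and Oeding \cite{HO} classified these matrices. Their proof has five separate cases, and uses several inductions and an examination of sign patterns in sizes $4$ and $5$. Attas, Boussa\"iri and Souktani \cite{ABS} later gave a shorter argument for Hermitian matrices, in a study of spectral monomorphy. Our aim is to deduce the entire classification from its most degenerate case, $c_2=0$.

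Section~\ref{sec:cycles} recalls cycle-sums. Section~\ref{sec:matrices} proves the classification, using only elementary facts about determinants. Section~\ref{sec:ideals} derives the ideals of relations.

Throughout, \emph{conjugate} means conjugate by the product of a permutation matrix and an invertible diagonal matrix. A \emph{weighted $n$-cycle} is an $n\times n$ matrix whose nonzero entries occupy exactly the positions $(i,\sigma(i))$, for some $n$-cycle $\sigma$. Let $\one_n$ be the all-ones matrix. For $x\in\CC^*$, let $T_n(x)$ be the Toeplitz matrix with zero diagonal whose $(i,j)$ entry is $x^{j-i-1}$ for $i<j$ and $-x^{j-i+1}$ for $i>j$. Put
\[
\one_n^\wedge:=T_n(1),\qquad
K:=\mtx{0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0}.
\]
The Euler numbers $E_m$ and Eulerian polynomials $E_m(t)$ are given by
\[
\sum_{m\ge0}E_m\frac{t^m}{m!}=\tan t+\sec t,\qquad
E_m(t)=\sum_{w\in\mathfrak S_m}t^{\des(w)+1},
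\]
where $\des(w)$ counts the indices $i$ with $w_i>w_{i+1}$. The theorem to be proved is the following. For $n=2$, omit the conditions on $c_3$.

\begin{theorem}[{\cite[Thm.~1.1]{HO}}]\label{thm:main}
Let $n\ge2$, and let $A\in\CC^{n\times n}$ have symmetrized principal minors. In the formulas below, $2\le k\le n$.
\begin{enumerate}
\item A symmetric $A$ is conjugate to $\lambda\one_n+\mu I_n$ for some $\lambda,\mu\in\CC$. Then $c_1=d_1=\lambda+\mu$, and
\[
d_k=\mu^{k-1}(\mu+k\lambda),\qquad c_k=(k-1)!\,\lambda^k.
\]
\item A skew-symmetric $A$ is conjugate, for some $\lambda\in\CC$, to $\lambda\one_n^\wedge$ or (only when $n=4$) to $\lambda K$. For even $k$,
\[
d_k(\one_n^\wedge)=1,\qquad c_k(\one_n^\wedge)=(-1)^{k/2}E_{k-1},
\]
and for odd $k$ both vanish.
\item Let $A$ be arbitrary, with $c_1=0$.
\begin{enumerate}
\item Suppose $c_2=0$. Either $A$ is conjugate to a strictly upper triangular matrix and all $c_k$ vanish, or $n\ge3$, $A$ is a weighted $n$-cycle, and $c_1=\dots=c_{n-1}=0\ne c_n$.
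\item Suppose $c_2\ne0$ and $c_3=0$. Then $A$ is conjugate to one of the skew-symmetric matrices in \textup{(2)}.
\item Suppose $c_2\ne0$ and $c_3\ne0$. Then $A$ is conjugate to $\lambda T_n(x)$, where $\lambda,x\in\CC^*$ are any solutions of $\lambda^2=-c_2$ and $\lambda^3(x-\frac1x)=c_3$. Moreover,
\[
c_k(T_n(x))=x^{-k}E_{k-1}(-x^2),\qquad
d_k(T_n(x))=\frac{x^{2k-2}+(-1)^k}{x^{k-2}(x^2+1)},
\]
the quotient being read as a Laurent polynomial. Hence
\[
(x^2+1)\,d_k(xT_n(x))=x^{2k}+(-1)^kx^2.
\]
\end{enumerate}
\end{enumerate}
All the matrices listed have symmetrized principal minors. In \textup{(1)} and \textup{(2)}, the conjugating matrix can be taken to be a signed permutation matrix.
\end{theorem}

The classification is contained in Lemma~\ref{lem:cycle} and Theorem~\ref{thm:normal}. The rest of the proof consists of evaluating one family of matrices, those with a constant $p$ above the diagonal and a constant $q$ below it, and substituting values for $p$ and $q$.

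The closest earlier argument is in \cite[Sec.~3]{ABS}. This family and our normalization of the first row and column both appear there in the Hermitian case $q=\bar p$. That proof continues by analyzing a tournament through its $3\times3$ and $4\times4$ minors. The case $c_2=0$ is trivial there, since a Hermitian matrix of this kind is scalar. The step that we believe to be new is the reduction of $c_2\ne0$ to $c_2=0$. It takes the place of the tournament analysis and of four of the five cases in \cite{HO}, and it requires no minor of order greater than $3$ to be evaluated.

The ideals of relations follow quickly. Let $Y_n\subset\CC^n$ be the set of vectors $(c_1,\dots,c_n)$ of matrices with symmetrized principal minors. Let $Y_n^\circ$ and $Y_n^\wedge$ be the subsets coming from symmetric and from skew-symmetric matrices. Write $\J_n$, $\J_n^\circ$, $\J_n^\wedge$ for their vanishing ideals in $\CC[c_1,\dots,c_n]=\CC[d_1,\dots,d_n]$, and set $d_0=1$.

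\begin{theorem}[{\cite[Thm.~1.2]{HO}}]\label{thm:ideals}
Let $n\ge3$.
\begin{enumerate}
\item The ideal $\J_n^\circ$ is prime, with generators $4c_2^3-c_3^2$ and
\[
(s-1)!\,c_2c_{s-2}-(s-3)!\,c_s\qquad(4\le s\le n).
\]
\item For $n\ne4$, the ideal $\J_n^\wedge$ is prime. It is generated by the $c_k$ with $k$ odd, together with
\[
E_{2(i+j)-1}c_{2i}c_{2j}-E_{2i-1}E_{2j-1}c_{2(i+j)}\qquad(1\le i\le j,\ 2(i+j)\le n).
\]
Also $\J_4^\wedge=\langle c_1,c_3,c_4-2c_2^2\rangle\cap\langle c_1,c_3,c_4+6c_2^2\rangle$.
\item We have $\J_3=0$ and the prime decomposition
\[
\J_4=\langle 2c_2^3+c_3^2-c_2c_4\rangle\cap\langle c_3,c_4+6c_2^2\rangle.
\]
For $n\ge5$, the ideal $\J_n$ is prime and is generated by the $3\times3$ minors of
\[
H:=\begin{pmatrix}
d_0&d_1&\cdots&d_{n-2}\\
d_1&d_2&\cdots&d_{n-1}\\
d_2&d_3&\cdots&d_n
\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We have made the ranges of the indices explicit in Theorem~\ref{thm:main} and corrected them in Theorem~\ref{thm:ideals}(2). Both theorems concern sets and their vanishing ideals. We do not study the non-reduced scheme structures that are also discussed in \cite{HO}.
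\end{remark}

\section{Principal minors and cycle-sums}\label{sec:cycles}
\subsection{Definitions}
Let $A=(a_{ij})\in\CC^{n\times n}$ and $S\subseteq[n]=\{1,\dots,n\}$. Write $A_S$ for the principal submatrix on $S$, and put $D_S=D_S(A):=\det A_S$, with $D_\emptyset=1$. For $S\ne\emptyset$, the \emph{cycle-sum} \cite{LS} is
\[
C_S:=\sum_\sigma\prod_{i\in S}a_{i\sigma(i)},
\]
where $\sigma$ runs over the permutations of $S$ that have a single cycle. Thus
\[
C_{\{i\}}=a_{ii},\qquad C_{\{i,j\}}=a_{ij}a_{ji},\qquad
C_{\{i,j,l\}}=a_{ij}a_{jl}a_{li}+a_{il}a_{lj}a_{ji}.
\]

\subsection{Passing between the two}
Fix $s\in S$. Sorting the terms of $\det A_S$ by the support $R$ of the cycle through $s$ gives
\[
D_S=\sum_{s\in R\subseteq S}(-1)^{|R|-1}C_R\,D_{S\setminus R}.
\]
The term $R=S$ is $\pm C_S$, and the other terms involve only smaller sets. By induction on $k$, the minors of each order at most $k$ agree if and only if the cycle-sums of each order at most $k$ agree. As in \cite{HO}, we call $A$ an \emph{SCS matrix} (for symmetrized cycle-sums) when this holds for $k=n$. The identity then reads
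\begin{equation}\label{eq:cd}
d_k=\sum_{j=1}^k(-1)^{j-1}\binom{k-1}{j-1}c_j\,d_{k-j}\qquad(1\le k\le n).
\end{equation}
This is a triangular change of variables, by which we identify $\CC[c_1,\dots,c_n]$ with $\CC[d_1,\dots,d_n]$.

\section{The classification of SCS matrices}\label{sec:matrices}
\subsection{Symmetries and examples}
Diagonal conjugation fixes every $C_S$ and $D_S$, and conjugation by a permutation matrix relabels them. Adding $aI_n$ adds $a$ to the cycle-sums of order $1$ and fixes the others. Multiplying by $\lambda$ multiplies $C_S$ and $D_S$ by $\lambda^{|S|}$. So all these operations take SCS matrices to SCS matrices.

\begin{example}\label{ex:degenerate}
A strictly upper triangular matrix is SCS, with all $c_k=0$. A weighted $n$-cycle is SCS, with $c_k=0$ for $k<n$ and with $c_n$ the product of its nonzero entries. The matrix $K$ is SCS: it has $(c_1,c_2,c_3)=(0,-1,0)$, and there is only one cycle-sum of order $4$.
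\end{example}

The remaining examples come from the $n\times n$ matrices
\[
M_n(p,q):=\begin{pmatrix}
0&p&\cdots&p\\
q&0&\ddots&\vdots\\
\vdots&\ddots&\ddots&p\\
q&\cdots&q&0
\end{pmatrix}.
\]
The determinant evaluation below is classical, and the count by descents is that of \cite[Thm.~3.8]{HO}.

\begin{prop}\label{prop:M}
For all $a,p,q\in\CC$, the matrix $aI_n+M_n(p,q)$ is SCS, with
\begin{align}
d_k&=\frac{p(a-q)^k-q(a-p)^k}{p-q}&&(k\ge0,\ p\ne q),\label{eq:d}\\
c_k&=\sum_{w\in\mathfrak S_{k-1}}p^{\,k-1-\des(w)}q^{\,\des(w)+1}&&(k\ge2).\label{eq:c}
\end{align}
If $p=q$, then $d_k=(a-p)^{k-1}(a-p+kp)$ for $k\ge1$.
\end{prop}

\begin{proof}
Every principal submatrix of order $k$ equals $aI_k+M_k(p,q)$, so the matrix is SCS. Since $\one_k$ has rank one, $f(t)=\det(aI_k+M_k(p,q)-t\one_k)$ has degree at most one in $t$. At $t=p$ and $t=q$ the matrix is triangular, so $f(p)=(a-p)^k$ and $f(q)=(a-q)^k$. Linear interpolation gives \eqref{eq:d} for $d_k=f(0)$. Letting $q\to p$ gives the case $p=q$.

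A $k$-cycle on $[k]$ is uniquely of the form $(1,\,w_1+1,\dots,w_{k-1}+1)$ with $w\in\mathfrak S_{k-1}$. It steps down at each descent of $w$ and on its return to $1$. These steps contribute $q$ and the others contribute $p$, which proves \eqref{eq:c}.
\end{proof}

\subsection{Normal forms}
\subsubsection{The case $c_2=0$}
The ideas of excluding chords and of exchanging a vertex occur in the proof of \cite[Thm.~3.5]{HO}. Starting from a shortest cycle removes the induction used there.

\begin{lemma}\label{lem:cycle}
Let $A$ be an SCS matrix of size $n\ge2$ with $c_2=0$. Then either $A$ becomes upper triangular after reordering the indices, or $n\ge3$ and $A-c_1I_n$ is a weighted $n$-cycle.
\end{lemma}

\begin{proof}
Subtract $c_1I_n$, so that the diagonal is zero. Draw an arc $i\to j$ whenever $a_{ij}\ne0$. If there is no directed cycle, reachability is a partial order, and any total order extending it makes $A$ upper triangular.

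Otherwise let $S$ be the vertex set of a shortest directed cycle, and let $k=|S|$. As $c_2=0$, we have $k\ge3$. Any further arc within $S$ would close a shorter cycle. Hence $A_S$ is a weighted $k$-cycle, and $d_k\ne0$.

Suppose there is an index $w\notin S$. Let $v\in S$ have predecessor $v^-$ and successor $v^+$ on the cycle. The principal submatrix on $(S\setminus\{v\})\cup\{w\}$ has determinant $d_k\ne0$, so its row $v^-$ and its column $v^+$ are nonzero. This forces $v^-\to w\to v^+$. Since $v$ was arbitrary, $u\to w\to u$ for every $u\in S$, contrary to $c_2=0$. So $S=[n]$.
\end{proof}

\subsubsection{The case $c_2\ne0$}
By solving a quadratic equation we can choose $p,q\in\CC^*$ with
\begin{equation}\label{eq:pq}
pq=c_2,\qquad pq(p+q)=c_3.
\end{equation}
For $n=2$ we impose only the first equation.

\begin{theorem}\label{thm:normal}
Let $A$ be an SCS matrix of size $n\ge2$ with $c_1=0$ and $c_2\ne0$, and let $p,q$ satisfy \eqref{eq:pq}. Then either $A$ is conjugate to $M_n(p,q)$, or $n=4$, $q=-p$, and $A$ is conjugate to $pK$.
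\end{theorem}

\begin{proof}
We have $a_{ij}a_{ji}=pq\ne0$ for $i\ne j$. Replace $A$ by $\Delta A\Delta^{-1}$, where
\begin{equation}\label{eq:Delta}
\Delta=\diag(1,\,a_{12}/p,\,\dots,\,a_{1n}/p).
\end{equation}
Now $a_{1j}=p$ and $a_{j1}=q$ for all $j>1$. This settles $n=2$, so let $n\ge3$.

Subtracting the first column of $A+pI_n$ from each other column turns the first row into $(p,0,\dots,0)$. The lower right block becomes the Schur complement
\[
B=(b_{ij})_{2\le i,j\le n},\qquad b_{ii}=p-q,\qquad b_{ij}=a_{ij}-q\quad(i\ne j).
\]
The same column operations can be carried out within any principal submatrix containing the index $1$, so
\[
p\,D_S(B)=D_{S\cup\{1\}}(A+pI_n)\qquad\text{for all }S\subseteq\{2,\dots,n\}.
\]
Since $A+pI_n$ is SCS, so is $B$. For distinct $i,j>1$ we have $c_3=C_{\{1,i,j\}}(A)=pq(a_{ij}+a_{ji})$, that is, $a_{ij}+a_{ji}=p+q$. Therefore
\begin{equation}\label{eq:B}
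b_{ij}b_{ji}=pq-q(p+q)+q^2=0,\qquad b_{ij}+b_{ji}=p-q.
\end{equation}
Thus $c_2(B)=0$, and Lemma~\ref{lem:cycle} leaves two possibilities.

Suppose that $B$ is upper triangular after reordering $2,\dots,n$. Then all entries of $A$ below the diagonal equal $q$. Those above it equal $c_2/q=p$, so $A=M_n(p,q)$.

Suppose instead that $n-1\ge3$ and the off-diagonal part of $B$ is a weighted $(n-1)$-cycle. Then $b_{ij}+b_{ji}\ne0$ exactly when $i$ and $j$ are adjacent on the cycle. By \eqref{eq:B} this sum is always $p-q$. So $p\ne q$ and all pairs are adjacent, which means that $n-1=3$. Label the cycle $2\to3\to4\to2$. Then $a_{32}=a_{43}=a_{24}=q$ and $a_{23}=a_{34}=a_{42}=p$, whence
\[
0=C_{\{2,3,4\}}(A)-c_3=p^3+q^3-pq(p+q)=(p+q)(p-q)^2.
\]
So $q=-p$ and $A=pK$.
\end{proof}

Theorem~\ref{thm:main} now follows by taking $(p,q)$ to be $(\lambda,\lambda)$, $(\lambda,-\lambda)$ or $(\lambda/x,-\lambda x)$.

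\subsection{Symmetric matrices}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Here $a_{ij}^2=c_2$ for $i\ne j$. If $c_2=0$, then $A$ is scalar and we take $\lambda=0$. Otherwise put $\lambda=a_{12}a_{23}/a_{13}$, or $\lambda=a_{12}$ if $n=2$. Then $\lambda^2=c_2$, and for $n\ge3$ also $2\lambda^3=2a_{12}a_{23}a_{13}=c_3$. Apply Theorem~\ref{thm:normal} to $A-c_1I_n$ with $p=q=\lambda$. As $q\ne-p$, the matrix $A$ is conjugate to
\[
c_1I_n+M_n(\lambda,\lambda)=\lambda\one_n+\mu I_n,\qquad \mu=c_1-\lambda.
\]
Since $a_{1j}^2=p^2$, the diagonal entries of \eqref{eq:Delta} are $\pm1$. Proposition~\ref{prop:M} gives the SCS property and the formulas.
\end{proof}

\subsection{Skew-symmetric matrices}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Here $c_1=c_3=0$, and $a_{ij}^2=-c_2$ for $i\ne j$. If $c_2=0$, then $A=0$. Otherwise apply Theorem~\ref{thm:normal} with $p=-q=\lambda:=a_{12}$, and note that $M_n(\lambda,-\lambda)=\lambda\one_n^\wedge$. Again the diagonal entries of \eqref{eq:Delta} are $\pm1$.

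By Proposition~\ref{prop:M}, $\one_n^\wedge$ is SCS, its $c_k$ and $d_k$ do not depend on $n\ge k$, and $d_k=(1+(-1)^k)/2$. So $F(t):=\sum_{k\ge0}d_kt^k/k!$ equals $\cosh t$. In terms of generating functions, \eqref{eq:cd} says that
\[
\sum_{k\ge1}c_k\frac{(-t)^{k-1}}{(k-1)!}=\frac{F'(t)}{F(t)}=\tanh t
=\sum_{j\ge1}(-1)^{j-1}E_{2j-1}\frac{t^{2j-1}}{(2j-1)!}.
\]
Hence $c_{2j}=(-1)^jE_{2j-1}$, and the odd $c_k$ vanish.
\end{proof}

\subsection{General matrices}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Part (a) is Lemma~\ref{lem:cycle} together with Example~\ref{ex:degenerate}. Part (b) is Theorem~\ref{thm:normal} with $p=-q=\sqrt{-c_2}$.

For (c), the equations for $\lambda$ and then $x$ are quadratics with nonzero roots. For any solution, $p=\lambda/x$ and $q=-\lambda x$ satisfy \eqref{eq:pq}. If $n=4$, then $q\ne-p$ because $c_3\ne0$. So $A$ is conjugate to $\lambda M_n(1/x,-x)$. Conjugation by $X=\diag(x,x^2,\dots,x^n)$ multiplies the $(i,j)$ entry by $x^{i-j}$, and therefore
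\[
X\,T_n(x)\,X^{-1}=M_n(1/x,-x).
\]
Thus $A$ is conjugate to $\lambda T_n(x)$, and $T_n(x)$ is SCS for every $x\in\CC^*$. Putting $(a,p,q)=(0,1/x,-x)$ in \eqref{eq:c} and \eqref{eq:d} gives
\[
c_k(T_n(x))=x^{-k}\sum_{w\in\mathfrak S_{k-1}}(-x^2)^{\des(w)+1},\qquad
d_k(T_n(x))=\frac{x^{k-1}+(-1)^kx^{1-k}}{x+x^{-1}}.
\]
These are the stated formulas; the second extends to $x^2=-1$ by continuity. Multiplying it by $x^k(x^2+1)$ gives the formula for $xT_n(x)$.
\end{proof}

\begin{remark}
The argument also works under the weaker hypotheses of \cite[Thms.~3.2, 3.4, 3.9]{HO}. Suppose that $c_2\ne0$ and that only the minors of order at most $3$ are known to be symmetrized. Then \eqref{eq:B} still holds, so the digraph of $B$ either has no arcs or joins each pair by exactly one arc. A shortest cycle has no chord, so it is a triangle, and as above it forces $q=-p$. Hence if $c_3\ne0$ there is no cycle, and $A-c_1I_n$ is conjugate to $M_n(p,q)$. If $c_3=0$, the proof of Lemma~\ref{lem:cycle} is needed only with $k=3$, and so it suffices that the minors of $A$ of order at most $4$ be symmetrized.
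\end{remark}

\section{The ideals of relations}\label{sec:ideals}
In this section $n\ge3$. We use repeatedly that the image of a polynomial map from an affine space has a prime vanishing ideal.

\subsection{The symmetric case}
\begin{proof}[Proof of Theorem~\ref{thm:ideals}(1)]
By Theorem~\ref{thm:main}(1), $Y_n^\circ$ is parametrized by $c_1=a$ and $c_k=(k-1)!\,\lambda^k$ for $k\ge2$, where $a,\lambda\in\CC$. The listed binomials vanish on it. Modulo these binomials, any polynomial reduces to the form $f(c_1,c_2)+c_3\,g(c_1,c_2)$. Its value $f(a,\lambda^2)+2\lambda^3g(a,\lambda^2)$ vanishes identically only if $f=g=0$, as one sees by separating even and odd powers of $\lambda$.
\end{proof}

\subsection{The skew-symmetric case}
\begin{proof}[Proof of Theorem~\ref{thm:ideals}(2)]
The matrices $\lambda\one_n^\wedge$ give the curve on which $c_2=-\lambda^2$ is arbitrary, $c_{2j}=E_{2j-1}c_2^j$, and the odd $c_k$ are zero. The listed generators vanish on this curve. As the Euler numbers are nonzero, the odd $c_k$ and the binomials with $i=1$ reduce any polynomial to one in $c_2$ alone. So the listed generators generate the ideal of the curve.

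For $n\ne4$ the curve is all of $Y_n^\wedge$. For $n=4$ its ideal is $\langle c_1,c_3,c_4-2c_2^2\rangle$, and we must add the points coming from $\lambda K$. The Pfaffian of $K$ is $3$, so $d_4(K)=9$, and \eqref{eq:cd} gives $c_4(K)=-6$. These points are therefore $(0,-\lambda^2,0,-6\lambda^4)$, and their ideal is $\langle c_1,c_3,c_4+6c_2^2\rangle$.
\end{proof}

\subsection{The general case}
By Lemma~\ref{lem:cycle} and Theorem~\ref{thm:normal}, every point of $Y_n$ comes from a matrix of one of the following types, with $a,p,q,\lambda\in\CC$:
\begin{enumerate}
\item[(i)] $aI_n+M_n(p,q)$;
\item[(ii)] $aI_n+Z$, where $Z$ is zero or a weighted $n$-cycle;
\item[(iii)] $aI_4+\lambda K$, when $n=4$.
\end{enumerate}

\begin{prop}\label{prop:hankel}
A vector $(d_1,\dots,d_n)$ comes from a matrix of type \textup{(i)} or \textup{(ii)} if and only if $H$ has rank at most $2$.
\end{prop}

\begin{proof}
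The rank condition says that, for some $(\alpha,\beta,\gamma)\ne0$,
\begin{equation}\label{eq:rec}
\alpha d_{k+2}+\beta d_{k+1}+\gamma d_k=0\qquad(0\le k\le n-2).
\end{equation}
By \eqref{eq:d}, and by continuity when $p=q$, type (i) satisfies the recurrence with characteristic roots $a-p$ and $a-q$. By \eqref{eq:cd}, type (ii) has $d_k=a^k$ for $k<n$, while $d_n=a^n+(-1)^{n-1}c_n$ can take any value. In this case the first two rows of $H$ are proportional.

Conversely, assume \eqref{eq:rec} and put $a=d_1$. If $\alpha\ne0$, choose $p,q$ so that $a-p$ and $a-q$ are the roots of $\alpha t^2+\beta t+\gamma$. The minors of $aI_n+M_n(p,q)$ begin with $1,a$ and satisfy \eqref{eq:rec}, so they are the given $d_k$. If $\alpha=0$, then $\beta\ne0$ because $d_0=1$. Hence $d_k=a^k$ for $k<n$, and the vector comes from type (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}(3)]
For $n=3$ the matrix $H$ has two columns, so $Y_3=\CC^3$.

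For $n=4$, the value of $c_1$ is unrestricted in each type. By \eqref{eq:c} and Example~\ref{ex:degenerate}, types (i) and (ii) give
\[
(c_2,c_3,c_4)=pq\,\bigl(1,\ p+q,\ (p+q)^2+2pq\bigr)\quad\text{and}\quad(0,0,z),\ z\in\CC.
\]
These points satisfy $2c_2^3+c_3^2-c_2c_4=0$. They exhaust its solutions: if $c_2\ne0$ we solve \eqref{eq:pq}, and if $c_2=0$ the equation says $c_3=0$. The polynomial is irreducible, being linear in $c_4$ with coprime coefficients. Type (iii) gives the surface $c_3=c_4+6c_2^2=0$. This proves the formula for $\J_4$.

For $n\ge5$ we use, as does \cite{HO}, a classical fact \cite[Sec.~4]{Eisenbud}: when $d_0,\dots,d_n$ are indeterminates, the $3\times3$ minors of $H$ generate the homogeneous prime ideal of the secant variety of the rational normal curve of degree $n$. This ideal does not contain $d_0$, so it remains prime on setting $d_0=1$. Its zero set is then $Y_n$ by Proposition~\ref{prop:hankel}, and the Nullstellensatz shows that it equals $\J_n$.
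\end{proof}

\begin{remark}
This also identifies the tangential and secant varieties found in \cite{HO}. In the chart $d_0=1$, scalar matrices give the rational normal curve $d_k=\mu^k$. The formula $d_k=\mu^k+\lambda k\mu^{k-1}$ shows that $Y_n^\circ$ is the union of its tangent lines. Types (i) and (ii) fill out its secant variety, which is all of $Y_n$ unless $n=4$.
\end{remark}

\end{document}
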